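\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{xmp}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\title[A short proof of local boundedness under unbalanced Orlicz growths]{A short proof of local boundedness for elliptic equations under unbalanced Orlicz growths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Giannone's theorem on the local boundedness of weak solutions to elliptic equations whose ellipticity and growth are governed by two different Young functions $A$ and $B$. The three regimes of the theorem all imply that $B\le cA^{n/(n-1)}$ near infinity, and are therefore covered by one argument. Its only embedding result is the classical Sobolev inequality. Sharp Orlicz-Sobolev inequalities, optimized cut-off functions and hole filling are not needed.
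\end{abstract}
\maketitle

\section{Introduction}
This paper offers an elementary proof of a local boundedness theorem for weak solutions to
\begin{equation}\label{equation}
-\operatorname{div}(\A(x,\nabla u))=f(x,u)\quad\text{in }\Omega.
\end{equation}
Here $\Omega\subset\R^n$ is open, $n\ge2$, and $\A\colon\Omega\times\R^n\to\R^n$ and $f\colon\Omega\times\R\to\R$ are Carath\'eodory maps.

When a single power controls both the ellipticity and the growth of $\A$, local boundedness belongs to the classical theory \cite{DG,LU}. With two different powers $p<q$, it can fail even for minimizers of convex integrals \cite{Giaquinta,Marcellini}. Hirsch and Sch\"affner \cite{HS} proved that minimizers are locally bounded in the optimal range $\frac1p-\frac1q\le\frac1{n-1}$. They built on an idea of Bella and Sch\"affner \cite{BS}: a cut-off function adapted to the solution allows one to use the Sobolev inequality on spheres. For $W^{1,q}_\loc$ solutions to non-variational equations, Cupini, Marcellini and Mascolo \cite{CMM} obtained local boundedness when $q<\frac{np}{n-1}$.

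In the Orlicz setting, equations governed by one Young function were studied by Korolev \cite{Korolev}, and minimizers under unbalanced growth by Cianchi and Sch\"affner \cite{CS}. Giannone \cite{Giannone} then treated Equation \eqref{equation} under conditions modeled on
\[
\A(x,\xi)\cdot\xi\ge A(|\xi|),\qquad|\A(x,\xi)|\le B'(|\xi|),
\]
allowing for unbounded data and for critical growth of $f$. To our knowledge, no other proof of that theorem is available. The one in \cite{Giannone} first rebuilds the Young functions near zero. It then derives a Caccioppoli inequality in each of three regimes, relying on sharp Orlicz-Sobolev inequalities on balls and spheres, on the optimized cut-off function of \cite{CS}, and on hole filling.

We prove the same theorem without these steps. Its three regimes reduce to the inequality $B\le cA^{n/(n-1)}$. The Orlicz-Sobolev inequalities give way to one short lemma, deduced from the Sobolev inequality in $W^{1,1}$. Finally, the energy in a ball is controlled through the flux across one sphere. This flux obeys a super-linear estimate, so no term has to be absorbed.

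\subsection{Organization of the paper}
Section \ref{sec:background} fixes the notation. Section \ref{sec:main} states the theorem and describes our approach. Three lemmas are proved in Section \ref{sec:lemmas}, and Section \ref{sec:proof} completes the argument.

\section{Background}\label{sec:background}
We refer to \cite{RR} for the general theory of Orlicz spaces. The letter $c$ denotes a positive constant that may change from line to line, and a prime on an exponent denotes its H\"older conjugate.

\subsection{Young functions}
A Young function is a convex, left-continuous function $B\colon[0,\infty)\to[0,\infty]$ that vanishes at $0$ and is not constant on $(0,\infty)$. We put $B(\infty)=\infty$. Since $B(t)/t$ is non-decreasing, $\mu B(t)\le B(\mu t)$ for $\mu\ge1$, and $t\le cB(t)$ for large $t$. The left-derivative $b$ of $B$, with $b(0)=0$, satisfies
\begin{equation}\label{Bb}
B(t)\le tb(t)\le B(2t).
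\end{equation}
We set $b^{-1}(z)=\inf\{t\ge0:b(t)\ge z\}$. The growth of $B$ is called \emph{linear} if $b$ is bounded, and \emph{super-linear} otherwise. We write $B\in\Delta_2$ for the $\Delta_2$-condition near infinity: $B$ is finite-valued and $B(2t)\le cB(t)$ for large $t$.

The Young conjugate of a function $\Phi\colon[0,\infty)\to[0,\infty]$ is $\widetilde\Phi(t)=\sup_{y\ge0}(ty-\Phi(y))$. If $\widetilde\Phi^{-1}(z)=\inf\{t\ge0:\widetilde\Phi(t)>z\}$ denotes its right-continuous inverse, the two definitions give
\begin{equation}\label{young}
y\,\widetilde\Phi^{-1}(z)\le\Phi(y)+z\quad\text{for }y>0,\ z\ge0.
\end{equation}

The lower Matuszewska--Orlicz index at infinity of a finite-valued Young function $A$ is
\[
i_\infty(A)=\lim_{\mu\to\infty}\frac1{\log\mu}\log\Big(\liminf_{t\to\infty}\frac{A(\mu t)}{A(t)}\Big).
\]
Using $\limsup$ instead gives the upper index $I_\infty(A)$, and $1\le i_\infty(A)\le I_\infty(A)$. If $p<i_\infty(A)$, there is $\mu>1$ such that $A(\mu t)\ge\mu^pA(t)$ for large $t$. By iteration,
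\begin{equation}\label{power}
t^p\le c\,(1+A(t))\quad\text{for }t\ge0,\qquad\text{whenever }p=1\text{ or }1<p<i_\infty(A).
\end{equation}

\subsection{Orlicz and Orlicz-Sobolev spaces}
For $B\in\Delta_2$, the space $W^1L^B_\loc(\Omega)$ consists of the functions $u\in W^{1,1}_\loc(\Omega)$ such that $B(|u|)+B(|\nabla u|)\in L^1_\loc(\Omega)$.

The optimal Sobolev conjugate \cite{Cianchi} of a finite-valued Young function $A$ in dimension $d\ge2$ is
\[
A_d=A\circ H_d^{-1},\qquad\text{where}\quad H_d(t)=\bigg(\int_0^t\Big(\frac y{A(y)}\Big)^{\frac1{d-1}}\de y\bigg)^{\frac1{d'}}.
\]
As usual, in these two formulas $A$ is modified near zero if this is needed to make the integral finite, and $A_d=\infty$ beyond the range of $H_d$. The function $A_d$ appears in the hypotheses of the theorem. Besides its strict monotonicity on the range of $H_d$, we only use that
\begin{equation}\label{H}
A_d(H_d(t))=A(t)\quad\text{and}\quad H_d(t)\ge tA(t)^{-\frac1d}\quad\text{for large }t.
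\end{equation}
The inequality holds because the integrand is non-increasing.

We write $\B_\rho$ for a ball of radius $\rho$ in $\R^n$. If $w\in W^{1,1}(\B_\sigma)$, then for a.e.\ $\tau<\sigma$ the restriction of $w$ to the concentric sphere $\partial\B_\tau$ belongs to $W^{1,1}(\partial\B_\tau)$, and its gradient is the tangential part of $\nabla w$. We shall use the classical Sobolev inequality in the following form.

\begin{thm}\label{sobolev}
Let $X$ be a ball in $\R^n$ or its boundary, and let $d\in\{n,n-1\}$ be the dimension of $X$. Let $1\le p<d$ or $p=d=1$. If $v\in W^{1,1}(X)$ vanishes on a set of measure at least $\frac12\Ha^d(X)$, then
\[
\|v\|_{L^{\frac{dp}{d-p}}(X)}\le c(n,p)\,\|\nabla v\|_{L^p(X)},
\]
where the exponent on the left is $\infty$ if $p=d=1$.
\end{thm}

Indeed, the Sobolev--Poincar\'e inequality \cite{EG,Hebey} gives this bound for the difference between $v$ and its mean value. Restricting that difference to $\{v=0\}$ bounds the mean value itself. By scaling, the constant does not depend on the radius.

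\section{Main result}\label{sec:main}
Let $A$, $B$, $E$ be Young functions, let $R\ge0$, and let $\phi,\psi\colon\Omega\to[0,\infty)$ be measurable. We suppose that, for a.e.\ $x\in\Omega$,
\begin{align}
\A(x,\xi)\cdot\xi&\ge A(|\xi|)&&\text{if }|\xi|\ge R,\label{ellipticity}\\
|\A(x,\xi)|&\le b(|\xi|)+\phi(x)&&\text{if }\xi\in\R^n,\label{growth}\\
|f(x,z)|&\le\psi(x)+E(|z|)/|z|&&\text{if }z\ne0.\label{reaction}
\end{align}

\subsection{Setting of the problem}
The standing assumptions are those of \cite{Giannone}:
\begin{gather}
B\in\Delta_2\quad\text{and}\quad\int^\infty\Big(\frac t{B(t)}\Big)^{\frac1{n-1}}\de t=\infty,\label{hypB}\\
E\in\Delta_2\text{ is super-linear,}\quad\text{and}\quad E(t)\le A_n(ct)\text{ for large }t,\label{hypE}\\
\psi\in L^s_\loc(\Omega)\quad\text{for some }s>\frac n{i_\infty(A)},\label{hyppsi}
\end{gather}
and, for some $\lambda>0$,
\begin{equation}\label{hypphi}
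A\circ b^{-1}(\lambda\phi)\in L^r_\loc(\Omega),\quad\text{where}\quad
\begin{cases}
r>\dfrac n{i_\infty(A)}\,\dfrac{I_\infty(B)-1}{i_\infty(B)-1}&\text{if }i_\infty(B)>1,\\[2mm]
r=\infty&\text{if }i_\infty(B)=1.
\end{cases}
\end{equation}
Comparing \eqref{ellipticity} with \eqref{growth} at one point $x$, we find that
\begin{equation}\label{AB}
A(t)\le tb(t)+t\phi(x)\le cB(t)\quad\text{for large }t.
\end{equation}
Thus $A$ is finite-valued and continuous. Moreover $i_\infty(A)\le n$, since \eqref{power} with $p>n$ would make the integral in \eqref{hypB} converge.

\subsection{Definition of weak solution}
Solutions and test functions are taken in the space associated with $B$.

\begin{deff}\label{weak}
We call $u\in W^1L^B_\loc(\Omega)$ a weak solution to \eqref{equation} if, for every compactly supported $v\in W^1L^B_\loc(\Omega)$, the identity
\begin{equation}\label{weakform}
\int_\Omega\A(x,\nabla u)\cdot\nabla v\de x=\int_\Omega f(x,u)v\de x
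\end{equation}
holds, both integrands being summable.
\end{deff}

Let $w\in W^1L^B_\loc(\Omega)$. The choices $v=\zeta w$ and $v=\zeta x_iw$, with $\zeta$ a smooth cut-off function, show that $\A(x,\nabla u)\cdot\nabla w$, $w\A(x,\nabla u)$ and $wf(x,u)$ are locally summable.

\subsection{Statement of the main result}
Throughout the paper, $F$ denotes the Young conjugate of $A\circ b^{-1}$. The following is \cite[Theorem 3.3]{Giannone}.

\begin{thm}\label{main}
Assume \eqref{ellipticity}--\eqref{hypphi}, together with one of the following conditions:
\begin{enumerate}
\item[$(i)$] $B$ has linear growth;
\item[$(ii)$] $B$ is super-linear, $F\in\Delta_2$, and either $n=2$, or $n\ge3$ and $\int^\infty(t/A(t))^{\frac1{n-2}}\de t<\infty$;
\item[$(iii)$] $B$ is super-linear, $F\in\Delta_2$, $n\ge3$, $\int^\infty(t/A(t))^{\frac1{n-2}}\de t=\infty$, and there is $c_0>0$ such that
\begin{equation}\label{balance}
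b(t)\le\widetilde{A_{n-1}}^{-1}(A(c_0t))\quad\text{for large }t.
\end{equation}
\end{enumerate}
Then every weak solution to \eqref{equation} belongs to $L^\infty_\loc(\Omega)$.
\end{thm}

\begin{rmk}
The alternatives $(i)$--$(iii)$ are used only to obtain
\begin{equation}\label{unified}
F\in\Delta_2\quad\text{and}\quad B(t)\le cA(t)^{n'}\text{ for large }t.
\end{equation}
The theorem therefore holds with \eqref{unified} in their place. The super-linearity of $E$ is never used.
\end{rmk}

Our approach rests on the following notion. We say that a Young function $D$ is \emph{$d$-admissible} if
\begin{equation}\label{admissible}
D\in\Delta_2\quad\text{and}\quad D(t)\le A\big(c\,tD(t)^{\frac1d}\big)\text{ for large }t.
\end{equation}
We show that $E$ is $n$-admissible and $F$ is $(n-1)$-admissible. We also show that each $d$-admissible function satisfies a Sobolev-type inequality in dimension $d$. Applied to $F$ on a sphere, this inequality controls the flux. Applied to $E$ on a ball, it controls the critical part of $f$. De Giorgi's iteration \cite{DG} then gives the result.

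Several ingredients come from earlier work. The use of spheres in unbalanced problems is taken from \cite{BS,HS}, and radii of controlled energy are also selected in \cite{CS}. The estimate of $\A$ by Young's inequality for $A\circ b^{-1}$ is from \cite{Giannone}. Deriving Orlicz-Sobolev inequalities by applying the $W^{1,1}$ inequality to a composition is the method of Donaldson and Trudinger \cite{DT}. That method is not sharp in general, but it suffices here because $E$ and $F$ satisfy the $\Delta_2$-condition.

\begin{xmp}
If $A(t)=t^p$, the power $t^\gamma$ is $d$-admissible exactly when $\frac1\gamma\ge\frac1p-\frac1d$. If also $B(t)=t^q$ with $q>1$, then $F\in\Delta_2$ means that $q<p+1$, and in that case $F(t)=ct^{\frac p{p+1-q}}$. Both the inequality in \eqref{unified} and the $(n-1)$-admissibility of $F$ then read $q\le\frac{np}{n-1}$.
\end{xmp}

\section{Technical lemmas}\label{sec:lemmas}
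The first two lemmas put the hypotheses of Theorem \ref{main} into the form in which they will be used.

\begin{lemma}\label{lem:admissible}
Under the assumptions of Theorem \ref{main}, condition \eqref{unified} holds, $F$ is $(n-1)$-admissible, and $E$ is $n$-admissible.
\end{lemma}
\begin{proof}
We have $b^{-1}(b(y))\le y$, and $z\le b(y)$ whenever $y>b^{-1}(z)$. Since $A$ is continuous, it follows that
\begin{equation}\label{F}
F(t)=\sup_{y\ge0}\big(tb(y)-A(y)\big).
\end{equation}
In the rest of the proof, $t$ is large.

\emph{Step $1$: proof of \eqref{unified}.} In case $(i)$, $F$ is a Young function of linear growth by \eqref{F}, so $F\in\Delta_2$. Also, $B(t)\le ct\le cA(t)^{n'}$.

In case $(ii)$ we have $t\le cA(t)^{\frac1{n-1}}$. This follows from convexity if $n=2$, and from \eqref{H} and the boundedness of $H_{n-1}$ if $n\ge3$. As $b(t)\le A(t)+F(1)$ by \eqref{F}, we get $B(t)\le tb(t)\le cA(t)^{n'}$.

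In case $(iii)$, \eqref{H}, \eqref{balance} and \eqref{young} give
\[
tA(t)^{-\frac1{n-1}}\,b(t/c_0)\le H_{n-1}(t)\,\widetilde{A_{n-1}}^{-1}(A(t))\le2A(t).
\]
Since $B\in\Delta_2$, we get $B(t)\le cB(t/c_0)\le c\,tb(t/c_0)\le cA(t)^{n'}$.

\emph{Step $2$: admissibility of $F$.} Define $z$ by $A(z)=F(2t)$. If $y\ge z$, then $2tb(y)\le A(y)+F(2t)\le2A(y)$, so such $y$ do not contribute to the supremum in \eqref{F}. Hence $F(t)\le tb(z)$. By \eqref{Bb}, $B\in\Delta_2$ and \eqref{unified},
\[
zF(t)\le tzb(z)\le c\,tA(z)^{n'}=c\,tF(2t)^{n'}\le c\,tF(t)^{n'}.
\]
Thus $z\le c\,tF(t)^{\frac1{n-1}}$, and \eqref{admissible} follows from $F(t)\le A(z)$.

\emph{Step $3$: admissibility of $E$.} Define $z$ by $A(z)=E(t)$. Then $A_n(H_n(z))=E(t)\le A_n(ct)$, so $zA(z)^{-\frac1n}\le H_n(z)\le ct$ by \eqref{H}. Thus $z\le c\,tE(t)^{\frac1n}$, which gives \eqref{admissible}.
\end{proof}

\begin{lemma}\label{lem:structure}
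Under the assumptions of Theorem \ref{main}, there exist $p\in[1,n)$ satisfying \eqref{power}, $\kappa\in(\frac np,\infty)$, and $g\in L^\kappa_\loc(\Omega)$ with $g\ge1+\psi$, such that
\begin{align}
\A(x,\xi)\cdot\xi&\ge A(|\xi|)-g(x),\label{lower}\\
t\,|\A(x,\xi)|&\le c\,\big(A(|\xi|)+g(x)+F(t)\big)\label{upper}
\end{align}
for a.e.\ $x\in\Omega$, all $\xi\in\R^n$ and all $t\ge0$.
\end{lemma}
\begin{proof}
Choose a finite $\kappa$ with $n/i_\infty(A)<\kappa\le\min\{r,s\}$. Take $p=1$ if $i_\infty(A)=1$, and $p$ slightly smaller than $i_\infty(A)\le n$ otherwise. Put $g_0=A\circ b^{-1}(\lambda\phi)$. By \eqref{growth}, \eqref{F} and the definition of $F$,
\[
t\,|\A(x,\xi)|\le tb(|\xi|)+t\phi(x)\le A(|\xi|)+F(t)+\lambda^{-1}\big(g_0(x)+F(t)\big).
\]
For $|\xi|<R$, the choice $t=R$ yields $A(|\xi|)-\A(x,\xi)\cdot\xi\le c_1(1+g_0(x))$ with a constant $c_1\ge1$. The function $g=\psi+c_1(1+g_0)$ has the required properties.
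\end{proof}

The third lemma is our substitute for the sharp Orlicz-Sobolev inequalities. It includes the case $d=1$.

\begin{lemma}\label{lem:sobolev}
Let $X$ and $d$ be as in Theorem \ref{sobolev}, and let $D$ be $d$-admissible. There are positive constants $c,m,\varepsilon$, depending only on $n$, $A$ and $D$, with the following property. If $0\le w\in W^{1,1}(X)$ and
\[
\int_{\{w>0\}}\big(1+A(|\nabla w|)\big)\de\Ha^d\le M\le\min\big\{\varepsilon,\tfrac12\Ha^d(X)\big\},
\]
then
\[
\int_XD(\mu w)\de\Ha^d\le c\,\mu^mM^{1+\frac1d}\quad\text{for all }\mu\ge1.
\]
\end{lemma}
\begin{proof}
We may assume that $M>0$. Set
\[
P(t)=1+D(t),\qquad Q(t)=\frac t{1+t}P(t),\qquad T(t)=L(1+t)P(t)^{\frac1d}.
\]
By \eqref{admissible}, we can fix $L\ge1$ so large that $P(2t)\le LP(t)$ and $P(t)\le A(T(t))$ for all $t\ge0$. Since $D(t)\le tD(1)$ for $t\le1$, we have $D\le cQ$, and hence $P\le1+cQ$. Moreover $Q$ is increasing and $Q(2t)\le2LQ(t)$, so $D(\mu t)\le c\,\mu^mQ(t)$ with $m=\log_2(2L)$. It thus suffices to prove that $\int_XQ(w)\de\Ha^d\le cM^{1+\frac1d}$.

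The $C^1$ function $G(t)=\int_0^tP(y)/T(y)\de y$ satisfies
\begin{equation}\label{G}
Q(t)\le2L^2G(t)P(t)^{\frac1d}\quad\text{and}\quad G'(t)\,y\le P(t)+A(y)\qquad\text{for all }t,y\ge0.
\end{equation}
The first inequality follows from $G(t)\ge\frac t2P(t/2)/T(t)$. The second is clear if $y\le T(t)$, while for $y>T(t)$ we have $G'(t)\le A(T(t))/T(t)\le A(y)/y$.

For $\ell\ge0$, let $w_\ell=\min\{w,\ell\}$ and $Z(\ell)=\int_XQ(w_\ell)\de\Ha^d$. Theorem \ref{sobolev} with $p=1$ and the second inequality in \eqref{G} give
\[
\|G(w_\ell)\|_{L^{d'}(X)}\le c\int_{\{w>0\}}\big(P(w_\ell)+A(|\nabla w|)\big)\de\Ha^d\le c\,(M+Z(\ell)).
\]
By the first inequality in \eqref{G} and H\"older's inequality,
\begin{equation}\label{Z}
Z(\ell)\le2L^2\|G(w_\ell)\|_{L^{d'}(X)}\bigg(\int_{\{w>0\}}P(w_\ell)\de\Ha^d\bigg)^{\frac1d}\le c_2\,(M+Z(\ell))^{1+\frac1d}.
\end{equation}
Choose $\varepsilon$ so that $c_2(2M)^{1+\frac1d}<M$ whenever $0<M\le\varepsilon$. Then \eqref{Z} prevents $Z$ from taking the value $M$. As $Z$ is continuous and $Z(0)=0$, we have $Z(\ell)<M$ for every $\ell$. Now \eqref{Z} gives $Z(\ell)\le c_2(2M)^{1+\frac1d}$, and we let $\ell\to\infty$.
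\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}
Let $u$ be a weak solution, and let $p$, $\kappa$, $g$ be given by Lemma \ref{lem:structure}. Fix a ball $\B_{2\delta}\Subset\Omega$. After a translation, this ball and all those below are centered at the origin. It suffices to bound $u$ from above in $\B_\delta$, because $-u$ solves the equation with data $-\A(x,-\xi)$ and $-f(x,-z)$, which satisfy the same assumptions. Constants may now depend on the data and on $\B_{2\delta}$, but not on the levels or on the intermediate radii.

\subsection{Caccioppoli-type estimate}
For $k\ge1$ and $\rho\le2\delta$, define
\[
\Omega_{k,\rho}=\{u>k\}\cap\B_\rho,\qquad M_{k,\rho}=\int_{\Omega_{k,\rho}}\big(A(|\nabla u|)+g\big)\de x.
\]
The integrand is summable on $\B_{2\delta}$ by \eqref{AB}.

\begin{lemma}\label{lem:caccioppoli}
There are positive constants $c,\beta,\varepsilon_1$ such that
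\begin{equation}\label{caccioppoli}
M_{k,\rho}\le c\,\Big(\frac{M_{k,\sigma}}{\sigma-\rho}\Big)^{1+\beta}+\int_{\Omega_{k,\sigma}}\big(E(u)+2gu\big)\de x
\end{equation}
whenever $k\ge1$, $\delta\le\rho<\sigma\le2\delta$ and $M_{k,\sigma}\le\varepsilon_1(\sigma-\rho)$.
\end{lemma}
\begin{proof}
Write $V=\A(x,\nabla u)$, $w=(u-k)_+$ and $M=M_{k,\sigma}/(\sigma-\rho)$. We may assume that $M>0$. Test \eqref{weakform} with $v=w\min\{1,(\tau-|x|)_+/h\}$ and let $h\downarrow0$. By Lebesgue's differentiation theorem, for a.e.\ $\tau\in(\rho,\sigma)$,
\[
\int_{\Omega_{k,\tau}}V\cdot\nabla u\de x\le\int_{\partial\B_\tau}|V|w\de\Ha^{n-1}+\int_{\Omega_{k,\tau}}|f(x,u)|w\de x.
\]
On $\{u>k\}$ we have $|f(x,u)|w\le gw+E(u)$ by \eqref{reaction}, and $w+2\le2u$. Hence \eqref{lower} yields
\begin{equation}\label{green}
M_{k,\rho}\le M_{k,\tau}\le\int_{\partial\B_\tau}|V|w\de\Ha^{n-1}+\int_{\Omega_{k,\sigma}}\big(E(u)+2gu\big)\de x.
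\end{equation}
By Fubini's theorem, the radii $\tau\in(\rho,\sigma)$ with
\[
\int_{\partial\B_\tau\cap\{w>0\}}\big(A(|\nabla u|)+g\big)\de\Ha^{n-1}\le M
\]
form a set of positive measure. Choose one for which \eqref{green} holds, the restriction of $w$ to $\partial\B_\tau$ is as described before Theorem \ref{sobolev}, and \eqref{upper} holds $\Ha^{n-1}$-a.e.\ on $\partial\B_\tau$. If $\varepsilon_1\le1$ is small enough, Lemma \ref{lem:sobolev} applies on this sphere with $D=F$. Together with \eqref{upper} for $t=\mu w$, it gives
\[
\mu\int_{\partial\B_\tau}|V|w\de\Ha^{n-1}\le cM+c\int_{\partial\B_\tau}F(\mu w)\de\Ha^{n-1}\le cM\big(1+\mu^mM^{\frac1{n-1}}\big)\quad\text{for all }\mu\ge1.
\]
Take $\mu=M^{-\beta}$ with $\beta=\frac1{m(n-1)}$. The surface integral in \eqref{green} is then at most $cM^{1+\beta}$.
\end{proof}

\subsection{Recursive formula}
Given $K\ge1$, set, for $j=0,1,2,\dots$,
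\[
k_j=K(2-2^{-j}),\qquad\sigma_j=\delta(1+2^{-j}),\qquad M_j=M_{k_j,\sigma_j}.
\]

\begin{lemma}\label{lem:recursion}
There are constants $C\ge2$ and $\alpha,\varepsilon_2\in(0,1]$, independent of $K$ and $j$, such that
\[
M_{j+1}\le C^{j+1}M_j^{1+\alpha}\quad\text{whenever}\quad M_j\le2^{-j}\varepsilon_2.
\]
\end{lemma}
\begin{proof}
Let $w=(u-k_j)_+$ and $\mu=2^{j+2}$. If $\varepsilon_2$ is small enough, Theorem \ref{sobolev} and Lemma \ref{lem:sobolev} apply to $w$ on $\B_{\sigma_j}$, and Lemma \ref{lem:caccioppoli} applies with $k=k_{j+1}$, $\rho=\sigma_{j+1}$, $\sigma=\sigma_j$. The first term on the right-hand side of \eqref{caccioppoli} is at most $c(\mu M_j)^{1+\beta}$.

On $\Omega_{k,\sigma}$ we have $w/u\ge1-k_j/k_{j+1}\ge1/\mu$, and so $1\le u\le\mu w$. Lemma \ref{lem:sobolev} with $D=E$, and with the corresponding exponent $m$, gives
\[
\int_{\Omega_{k,\sigma}}E(u)\de x\le\int_{\B_\sigma}E(\mu w)\de x\le c\,\mu^mM_j^{1+\frac1n}.
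\]
Let $p^\star=\frac{np}{n-p}$ and $\gamma=p^\star/\kappa'$. The inequality $\kappa>n/p$ means that $\gamma>p$, and in particular $\gamma>1$. By H\"older's inequality, Theorem \ref{sobolev} and \eqref{power},
\[
\int_{\Omega_{k,\sigma}}gu\de x\le\int_{\B_\sigma}g\,(\mu w)^\gamma\de x\le\mu^\gamma\|g\|_{L^\kappa(\B_{2\delta})}\|w\|_{L^{p^\star}(\B_\sigma)}^\gamma\le c\,\mu^\gamma M_j^{\frac\gamma p}.
\]
Since $M_j\le1$, the lemma follows with $\alpha=\min\{\beta,\frac1n,\frac\gamma p-1\}$.
\end{proof}

\subsection{Conclusion}
Put $\theta=C^{-1/\alpha}\le\frac12$. By dominated convergence, $M_0=M_{K,2\delta}\to0$ as $K\to\infty$. Fix $K$ so that $M_0\le\varepsilon_2$ and $CM_0^\alpha\le\theta$. If $M_j\le\theta^jM_0$, then Lemma \ref{lem:recursion} applies and gives
\[
M_{j+1}\le C^{j+1}(\theta^jM_0)^{1+\alpha}=CM_0^\alpha\,\theta^jM_0\le\theta^{j+1}M_0.
\]
By induction, $M_j\le\theta^jM_0$ for every $j$. Since $g\ge1$, we conclude that $|\Omega_{2K,\delta}|\le M_j\to0$. Hence $u\le2K$ a.e.\ in $\B_\delta$, and Theorem \ref{main} is proved.\qed

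\begin{thebibliography}{CMM23}
\bibitem[BS21]{BS} P.~Bella and M.~Sch\"affner, \emph{Local boundedness and Harnack inequality for solutions of linear nonuniformly elliptic equations}, Comm. Pure Appl. Math. \textbf{74} (2021), 453--477.
\bibitem[Cia97]{Cianchi} A.~Cianchi, \emph{Boundedness of solutions to variational problems under general growth conditions}, Comm. Partial Differential Equations \textbf{22} (1997), 1629--1646.
\bibitem[CS24]{CS} A.~Cianchi and M.~Sch\"affner, \emph{Local boundedness of minimizers under unbalanced Orlicz growth conditions}, J. Differential Equations \textbf{401} (2024), 58--92.
\bibitem[CMM23]{CMM} G.~Cupini, P.~Marcellini and E.~Mascolo, \emph{Local boundedness of weak solutions to elliptic equations with $p,q$-growth}, Math. Eng. \textbf{5} (2023), 1--28.
\bibitem[DG57]{DG} E.~De Giorgi, \emph{Sulla differenziabilit\`a e l'analiticit\`a delle estremali degli integrali multipli regolari}, Mem. Accad. Sci. Torino Cl. Sci. Fis. Mat. Nat. (3) \textbf{3} (1957), 25--43.
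\bibitem[DT71]{DT} T.~K.~Donaldson and N.~S.~Trudinger, \emph{Orlicz-Sobolev spaces and imbedding theorems}, J. Funct. Anal. \textbf{8} (1971), 52--75.
\bibitem[EG92]{EG} L.~C.~Evans and R.~F.~Gariepy, \emph{Measure theory and fine properties of functions}, CRC Press, 1992.
\bibitem[Gia25]{Giannone} G.~Giannone, \emph{Local boundedness of weak solutions to elliptic equations under unbalanced Orlicz growth conditions}, arXiv:2510.18979 (2025).
\bibitem[Gia87]{Giaquinta} M.~Giaquinta, \emph{Growth conditions and regularity, a counterexample}, Manuscripta Math. \textbf{59} (1987), 245--248.
\bibitem[Heb99]{Hebey} E.~Hebey, \emph{Nonlinear analysis on manifolds: Sobolev spaces and inequalities}, Courant Lecture Notes in Mathematics 5, 1999.
\bibitem[HS21]{HS} J.~Hirsch and M.~Sch\"affner, \emph{Growth conditions and regularity, an optimal local boundedness result}, Commun. Contemp. Math. \textbf{23} (2021), 2050029.
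\bibitem[Kor90]{Korolev} A.~G.~Korolev, \emph{On boundedness of generalized solutions of elliptic differential equations with nonpower nonlinearities}, Math. USSR-Sb. \textbf{66} (1990), 83--106.
\bibitem[LU68]{LU} O.~A.~Ladyzhenskaya and N.~N.~Ural'tseva, \emph{Linear and quasilinear elliptic equations}, Academic Press, 1968.
\bibitem[Mar91]{Marcellini} P.~Marcellini, \emph{Regularity and existence of solutions of elliptic equations with $p,q$-growth conditions}, J. Differential Equations \textbf{90} (1991), 1--30.
\bibitem[RR91]{RR} M.~M.~Rao and Z.~D.~Ren, \emph{Theory of Orlicz spaces}, Marcel Dekker, 1991.
\end{thebibliography}
\end{document}
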